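\documentclass[10pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dom}{Dom}
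\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\U}{U}

\begin{document}

\title{Classification of flows on\\ uniform Roe algebras and Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $X$ be a metric space with finite balls and $C^*_u(X)$ its uniform Roe
algebra. We show that a self-adjoint operator on $\ell^2(X)$ generates a flow
on $C^*_u(X)$ if and only if it has the form $u(d+a)u^*$, where $d$ is a coarse
function on $X$ and $a = a^*$ and the unitary $u$ belong to $C^*_u(X)$.
Hence all flows are classified, up to cocycle perturbation, by coarse functions
modulo bounded ones. This answers questions of Braga, Buss and Exel, who
treated flows satisfying a differentiability condition on spaces with
property~A. The same classification holds for the Roe algebra $C^*(X)$.
We also diagonalize all flows on $C^*$-algebras between $\ell^\infty$ and
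$B(\ell^2)$, on uniform Roe coronas, and on crossed products of extremally
disconnected spaces by countable groups. \\
{\em Keywords:} uniform Roe algebra, Roe algebra, flow, cocycle perturbation,
automatic continuity, Grothendieck space \\
{\em MSC2020:} 46L55, 46L57, 46L40, 51F30
\end{abstract}

\section*{Introduction}

Let $(X,\rho)$ be a metric space which is {\it locally finite}, i.e., all its
balls are finite. The {\it uniform Roe algebra} $C^*_u(X)$ is the norm closure
of the algebra of bounded operators of finite propagation on $\ell^2(X)$.
It serves as an algebra of observables for a particle moving on $X$, so that
its flows are the possible time evolutions of such a particle. There is one
obvious source of flows. A function $d \colon X \to \R$ is called {\it coarse} if
\[ \sup\{ |d(x)-d(y)| \colon \rho(x,y) \leq r\} < \infty
\quad \mbox{ for every } \quad r > 0, \]
and then $\gamma^d_t := \Ad(e^{itd})$ is a flow on $C^*_u(X)$, called a
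{\it diagonal flow}. These flows and their KMS states were studied by Braga and
Exel (\cite{BE23}). In the present paper we show that, up to cocycle
perturbation, there are no others.

The study of general flows was begun by Braga, Buss and Exel in \cite{BBE24},
for spaces which are {\it uniformly locally finite} (u.l.f.), i.e., for which
the balls of any given radius have bounded cardinality. They show that every
flow has the form $\Ad(e^{ith})$ for a self-adjoint operator $h$, and they ask
which operators $h$ define flows and when two of them define equivalent flows
(Questions (I)--(III) in the introduction of \cite{BBE24}). Their answers
concern {\it coarse flows}, those for which the orbits of all partial
translations are differentiable. If $X$ has Yu's property~A, they prove that
the coarse flows are precisely those generated by the operators $d + a$, with
$d$ coarse and $a = a^* \in C^*_u(X)$, and that these flows are cocycle
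perturbations of diagonal ones. Their analysis of the generator of a given
coarse flow does not need property~A. For an arbitrary flow on a space with
property~A, they show that $e^{ith} \in C^*_u(X)$. To our knowledge, no
description of the flows which are not coarse was available, even for $X = \Z$.

Our main result (Theorem~\ref{thm:class}) removes both the differentiability
assumption and property~A. For every locally finite $X$, the operators defining
flows on $C^*_u(X)$ are exactly those of the form
\[ h = u(d+a)u^*, \qquad d \mbox{ coarse}, \quad a = a^* \in C^*_u(X), \quad
u \in \U(C^*_u(X)), \]
and the class of $d$ modulo bounded functions is a complete invariant for
cocycle perturbation. In general the unitary $u$ cannot be omitted
(Example~\ref{ex:u}). Together with Vignati's rigidity theorem (\cite{Vi26}),
this also gives the classification up to cocycle conjugacy for u.l.f.\ spaces
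(Corollary~\ref{cor:conj}). In Section~\ref{sec:5} we obtain the same
classification up to cocycle perturbation for the Roe algebra $C^*(X)$
(Theorem~\ref{thm:roe}). We do not consider discontinuous one-parameter groups
of automorphisms, to which Question~(I) of \cite{BBE24} also refers. An example
in \cite{BBE24} shows that they behave differently.

Since nothing is assumed about the domain of the generator, all regularity has
to be extracted from continuity. In Section~\ref{sec:1} we show that a flow is
automatically uniformly continuous on the unit ball of the diagonal subalgebra
$\cD = \ell^\infty(X)$. This is related to theorems of Lotz (\cite{Lo85}) and
Elliott (\cite{El00}), which concern maps of a space into itself, whereas here
$\cD$ is not invariant. In Section~\ref{sec:2} we deduce that, for small times,
the flow is implemented on $\cD$ by a norm continuous path of unitaries in the
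algebra. In Section~\ref{sec:3} a smoothing argument in a Hilbert module turns
this path into a perturbation of the flow which fixes $\cD$ pointwise.

These arguments use neither normality of homomorphisms nor the operator $h$.
The resulting Diagonalization Theorem (Theorem~\ref{thm:diag}) therefore also
applies, for u.l.f.\ spaces, to the maximal uniform Roe algebra and to all its
quotients. Among these is the uniform Roe corona, whose flows need not lift to
$C^*_u(X)$ (Example~\ref{ex:corona}). It further applies to crossed products of
extremally disconnected spaces, such as Furstenberg boundaries. By the solution
of the Kadison--Singer problem (\cite{MSS15}), it covers every $C^*$-algebra
between $\ell^\infty(X)$ and $B(\ell^2(X))$, and in particular the quasi-local
algebra.

\medskip
{\bf Notation:} For a $C^*$-algebra $\cA$, we write $M(\cA)$ for its multiplier
algebra and, if it is unital, $\U(\cA)$ for its unitary group. A {\it flow} on
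$\cA$ is a homomorphism $\alpha \colon \R \to \Aut(\cA)$ with norm continuous
orbit maps. Its generator is denoted $\delta$. An {\it $\alpha$-cocycle} is a
strictly continuous map $c \colon \R \to \U(M(\cA))$ with
$c_{s+t} = c_s\alpha_s(c_t)$. For unital $\cA$, strict continuity is norm
continuity. The flow $\Ad(c_t) \circ \alpha_t$ is called a
{\it cocycle perturbation} of $\alpha$, and this defines an equivalence relation
on flows. Examples are the flows $\Ad(u) \circ \alpha_t \circ \Ad(u^*)$ for
unitaries $u$ in the unitization of $\cA$ and, for $a = a^* \in \cA$, the flow
$\alpha^{[a]}$ with generator $\delta + i[a,\cdot]$
(\cite[Prop.~5.4.1]{BR97}).

For a Hilbert space $\cK$, we let functions on $X$ act on $\ell^2(X,\cK)$ by
multiplication, and we write $\chi_x$ for the characteristic function of
$\{x\}$. A bounded operator $b$ has {\it propagation at most $r$} if
$\chi_x b \chi_y = 0$ whenever $\rho(x,y) > r$.

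\tableofcontents

\section{Uniform convergence on Grothendieck algebras}
\label{sec:1}

In this section we show that, on a class of commutative $C^*$-algebras
containing $\ell^\infty(X)$, several kinds of pointwise convergence are
automatically uniform.

\begin{defn}
We call a unital commutative $C^*$-algebra $\cD = C(\Omega)$ a
{\it Grothendieck algebra} if its projections span a dense subspace and every
weak-$*$ null sequence in $\cD^*$ is weakly null. A {\it partition} is a finite
set of non-zero mutually orthogonal projections in $\cD$ with sum $\1$. The
partitions are directed by refinement.
\end{defn}

\begin{rem} \label{rem:groth}
(a) We need two theorems of Grothendieck (\cite{Gr53}). First, $C(\Omega)$ is a
Grothendieck algebra if the compact space $\Omega$ is extremally disconnected.
This applies to $\ell^\infty(X)$ and to all commutative von Neumann algebras.
Second, every $C(\Omega)$ has the Dunford--Pettis property: if $f_k \to 0$
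weakly in $C(\Omega)$ and $\mu_k \to 0$ weakly in $C(\Omega)^*$, then
$\mu_k(f_k) \to 0$.

(b) Quotients of Grothendieck algebras are Grothendieck algebras, because their
duals are closed subspaces of $\cD^*$.

(c) Every $f \in \cD$ with $0 \leq f \leq \1$ is a limit of convex combinations
of projections. For a continuous seminorm $s$ on $\cD$, we therefore have
$\sup_{\|f\| \leq 1} s(f) \leq 4 \sup_e s(e)$, where $e$ runs through the
projections.
\end{rem}

For the rest of this section, $\cD = C(\Omega)$ is a Grothendieck algebra, and
$c$ and $e$ denote projections in~$\cD$.

\begin{lem} \label{lem:loc} {\rm(Localization Lemma)}
Let $(s_n)_{n \in \N}$ be continuous seminorms on $\cD$ with $s_n(f) \to 0$ for
every $f \in \cD$, and put
\[ \nu(c) := \limsup_{n \to \infty}\ \sup_{e \leq c} s_n(e). \]
Then, for every $\eps > 0$, there exists a partition $P$ with
$\nu(c) \leq \eps$ for all $c \in P$.
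\end{lem}

\begin{proof}
As $\nu$ is monotone and $\Omega$ is compact, it suffices to find for each
$\omega \in \Omega$ a projection $c$ with $c(\omega) = 1$ and
$\nu(c) \leq \eps$. Suppose that there is none for some $\omega$.

We put $c_1 := \1$ and $n_0 := 0$ and proceed inductively. Given $c_k$ with
$c_k(\omega) = 1$, we have $\nu(c_k) > \eps$, so that there are $n_k > n_{k-1}$
and $e \leq c_k$ with
\[ s_{n_k}(e) > \eps \quad \mbox{ and } \quad s_{n_k}(c_k) < \eps/2. \]
One of the projections $e$ and $c_k - e$ vanishes at $\omega$. We call it $e_k$
and put $c_{k+1} := c_k - e_k$. Then $s_{n_k}(e_k) > \eps/2$. The $e_k$ are
mutually orthogonal, hence weakly null.

The Hahn--Banach Theorem provides $\mu_k \in \cD^*$ with
$|\mu_k| \leq s_{n_k}$ and $\mu_k(e_k) > \eps/2$. The sequence $(\mu_k)$ is
weak-$*$ null, hence weakly null. This contradicts the Dunford--Pettis property.
\end{proof}

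\begin{prop} \label{prop:unif}
Let $\cA$ be a $C^*$-algebra, $\varphi \colon \cD \to \cA$ a $*$-homomorphism and
$R_n \colon \cD \to \cA$ a sequence of bounded linear maps converging pointwise
to $0$. If
\begin{equation} \label{eq:local}
\sup_e \|R_n(ec) - \varphi(c)R_n(ec)\varphi(c)\| \to 0
\quad \mbox{ for every projection } \quad c,
\end{equation}
then $\|R_n\| \to 0$.
\end{prop}

\begin{proof}
Let $\eps > 0$ and choose $P$ as in Lemma~\ref{lem:loc} for
$s_n(f) := \|R_n(f)\|$. By \eqref{eq:local}, the difference between
$R_n(e) = \sum_{c \in P} R_n(ec)$ and
$\sum_{c \in P} \varphi(c)R_n(ec)\varphi(c)$ tends to $0$, uniformly in~$e$.
Since the projections $\varphi(c)$ are mutually orthogonal, the norm of the
second sum is at most $\max_{c \in P} s_n(ec)$. With Remark~\ref{rem:groth}(c)
we obtain $\limsup_n \|R_n\| \leq 4\eps$.
\end{proof}

\begin{cor} \label{cor:hom}
Let $\varphi_n, \varphi \colon \cD \to \cA$ be $*$-homomorphisms and
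$\lambda_n > 0$. If the sequence $\lambda_n(\varphi_n - \varphi)$ converges to
$0$ pointwise, then it converges to $0$ in norm.
\end{cor}

\begin{proof}
Put $R_n := \lambda_n(\varphi_n - \varphi)$ and $b := \varphi_n(ec)$. Then
\[ R_n(ec) - \varphi(c)R_n(ec)\varphi(c)
= \lambda_n\big(\varphi_n(c)\, b\, \varphi_n(c) - \varphi(c)\, b\, \varphi(c)\big) \]
has norm at most $2\|R_n(c)\|$, so that Proposition~\ref{prop:unif} applies.
\end{proof}

\begin{cor} \label{cor:diff}
Let $\alpha$ be a flow on a $C^*$-algebra containing $\cD$ and put
$\Delta_t := (\alpha_t - \id)|_\cD$. If $\Dom(\delta)$ contains all projections
of $\cD$, then it contains $\cD$, and $t^{-1}\Delta_t \to \delta|_\cD$ in norm
for $t \to 0$.
\end{cor}

\begin{proof}
Suppose that $\|\Delta_{t_n}\|/|t_n| \to \infty$, so that $t_n \to 0$. The maps
$\Delta_{t_n}/\|\Delta_{t_n}\|$ have norm $1$ and tend to $0$ on all
projections, hence pointwise on $\cD$. This contradicts
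Corollary~\ref{cor:hom}. Therefore $\|\Delta_t\| \leq C|t|$ for some constant
$C$. It follows that $t^{-1}\Delta_t$ converges pointwise on all of $\cD$, i.e.,
$\cD \subseteq \Dom(\delta)$.

The bounded maps $R_t := t^{-1}\Delta_t - \delta|_\cD$ satisfy
\[ R_t(fg) = R_t(f)g + fR_t(g) + t^{-1}\Delta_t(f)\Delta_t(g). \]
Applying this to $ec = c \cdot ec$ and then to $ec = ec \cdot c$, we get
\[ \|R_t(ec) - cR_t(ec)c\| \leq 2\|R_t(c)\| + 2C^2|t|. \]
Now Proposition~\ref{prop:unif} shows that $\|R_{t_n}\| \to 0$ for every
sequence $t_n \to 0$.
\end{proof}

\begin{defn}
A {\it filtration} of a $C^*$-algebra $\cA$ is an increasing sequence
$(\cA_r)_{r \in \N}$ of linear subspaces with dense union and
$\cA_r\cA_s \subseteq \cA_{r+s}$.
\end{defn}

For normal homomorphisms of $\ell^\infty$ into a uniform Roe algebra, the next
proposition follows from the equi-approximability lemma of Braga and Farah
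(\cite{BF21}).

\begin{prop} \label{prop:equi}
If $(\cA_r)$ is a filtration of $\cA$ and $\varphi \colon \cD \to \cA$ is a
$*$-homomorphism, then
\[ \lim_{r \to \infty}\ \sup_{\|f\| \leq 1} \dist(\varphi(f),\cA_r) = 0. \]
\end{prop}

\begin{proof}
The seminorms $s_r(f) := \dist(\varphi(f),\cA_r)$ decrease pointwise to $0$.
Let $0 < \eps < 1$. By Lemma~\ref{lem:loc}, there are a partition $P$ and an
$r$ with $s_r(ec) < \eps$ for all $e$ and all $c \in P$. We choose $k \in \N$
and $b_c \in \cA_k$ so close to $\varphi(c)$ that
\[ \Big\| \sum_{c \in P} \varphi(c)a_c\varphi(c) - \sum_{c \in P} b_c a_c b_c\Big\|
\leq \eps \quad \mbox{ whenever } \quad a_c \in \cA,\ \|a_c\| \leq 2. \]
Given $e$, we pick $a_c \in \cA_r$ with $\|a_c - \varphi(ec)\| < \eps$. Then
$\|a_c\| \leq 2$, and the orthogonality of the $\varphi(c)$ gives
$\|\varphi(e) - \sum_c \varphi(c)a_c\varphi(c)\| < \eps$. Hence
$s_{r+2k}(e) \leq 2\eps$ for every $e$, and the assertion follows from
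Remark~\ref{rem:groth}(c).
\end{proof}

\section{Conjugating close embeddings}
\label{sec:2}

Two close representations of a commutative $C^*$-algebra can be intertwined by
averaging (cf.\ \cite{Ch77}), but the intertwiner is in general only a weak
limit. In this section we describe two situations in which the averages
converge in norm. The combination of averaging with equi-approximability goes
back to the proof by Lorentz and Willett that bounded derivations of uniform
Roe algebras are inner (\cite{LW20}).

For a partition $P$, we write $E_P(b) := \sum_{c \in P} cbc$. These maps are
contractions, and $E_Q = E_Q \circ E_P$ if $Q$ refines~$P$.

\begin{defn}
Let $\cA$ be a unital $C^*$-algebra and $\cD \subseteq \cA$ a Grothendieck
algebra containing the unit of $\cA$. We call $(\cA,\cD)$ a {\it paving pair}
if at least one of the following conditions holds:
\begin{description}
\item[\rm(P1)] $\cD = \ell^\infty(X) \subseteq \cA \subseteq B(\ell^2(X))$ for a
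countable set $X$.
\item[\rm(P2)] $\cA$ has a filtration by $\cD$-bimodules $\cA_r$ such that, for
each $r$, there is a partition $P$ for which $E_P(\cA_r)$ commutes with $\cD$.
\end{description}
\end{defn}

\begin{ex} \label{ex:pairs}
(a) For a locally finite metric space, the uniform Roe algebra and the
quasi-local algebra satisfy (P1).

(b) Let $X$ be u.l.f.\ and let $\cA$ be any $C^*$-completion of the algebra of
finite propagation operators on $\ell^2(X)$, filtered by propagation. For each
$r$, we can color $X$ with finitely many colors in such a way that distinct
points at distance at most $r$ have different colors. The corresponding
partition satisfies $E_P(\cA_r) \subseteq \ell^\infty(X)$, so that (P2) holds.

(c) Condition (P2) passes to quotients (Remark~\ref{rem:groth}(b)). In
particular, it holds for the uniform Roe corona $C^*_u(X)/K(\ell^2(X))$ of a
u.l.f.\ space, with $\cD = \ell^\infty(X)/c_0(X)$.

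(d) Let a countable group $\Gamma$ act on an extremally disconnected compact
space $\Omega$, and let $\cA$ be any $C^*$-completion of the algebraic crossed
product of $\cD = C(\Omega)$ by $\Gamma$, with canonical unitaries $u_g$. Put
$\cA_r := \sum_{|g| \leq r} \cD u_g$ for a proper length function on $\Gamma$.
By Frol\'{\i}k's Theorem (\cite{Fr71}), the fixed point set $\Omega^g$ of each
$g$ is clopen. By compactness, there is a partition $P$ of $\Omega$ into clopen
sets such that, for $|g| \leq r$, each of them is either contained in
$\Omega^g$ or disjoint from its $g$-translate. Then
$E_P(fu_g) = f 1_{\Omega^g} u_g$ commutes with $\cD$, so that (P2) holds.
\end{ex}

In case (P1) we use the paving form of the solution to the Kadison--Singer
problem. By Example~\ref{ex:pairs}(b), it is not needed for uniform Roe algebras
of u.l.f.\ spaces.

\begin{thm} \label{thm:mss}
{\rm(Paving Theorem; \cite{MSS15}, see also \cite{An79})}
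Let $X$ be a countable set and suppose that all diagonal entries of
$b \in B(\ell^2(X))$ vanish. Then, for every $\eps > 0$, there is a partition
$P \subseteq \ell^\infty(X)$ with $\|E_P(b)\| \leq \eps$.
\end{thm}

\begin{prop} \label{prop:w}
Let $(\cA,\cD)$ be a paving pair and $\iota \colon \cD \to \cA$ the inclusion.
For every unital $*$-homomorphism $\varphi \colon \cD \to \cA$ with
$\|\varphi - \iota\| < 1$, the net
$w_P(\varphi) := \sum_{c \in P} \varphi(c)c$
converges in norm to an invertible element $w(\varphi) \in \cA$ satisfying
\[ \varphi(f)w(\varphi) = w(\varphi)f \quad \mbox{ for } \quad f \in \cD. \]
Moreover, $w(\iota) = \1$, and for finitely many such homomorphisms $\varphi_j$
and $\lambda_j \in \C$ we have
\begin{equation} \label{eq:lin}
\Big\|\sum_j \lambda_j w(\varphi_j)\Big\| \leq \Big\|\sum_j \lambda_j\varphi_j\Big\|.
\end{equation}
\end{prop}

\begin{proof}
If $g$ runs through the unitaries $\sum_{c \in P} \pm c$, then
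\begin{equation} \label{eq:avg}
w_P(\varphi) = 2^{-|P|}\sum_g \varphi(g)g.
\end{equation}
This proves \eqref{eq:lin} with $w_P$ in place of $w$. In particular,
$\|w_P(\varphi) - \1\| \leq \|\varphi - \iota\|$.

We realize $\cA$ as a unital subalgebra of some $B(\cH)$, with
$\cH = \ell^2(X)$ in case (P1). Let $w$ be a cluster point of the net
$w_P(\varphi)$ in the weak operator topology. Then $\|w - \1\| < 1$, so that $w$
is invertible. For a projection $e \in \cD$, we have
$\varphi(e)w_P(\varphi) = w_P(\varphi)e$ as soon as $e$ is a sum of elements of
$P$. Hence $\varphi(f) = wfw^{-1}$ for all $f \in \cD$, and therefore
\[ w_P(\varphi) = w\,E_P(w^{-1}). \]
It remains to show that $E_P(w^{-1})$ is a Cauchy net in norm. Then
$w_P(\varphi)$ converges in norm, its limit is $w$, and $w \in \cA$.

In case (P1), Theorem~\ref{thm:mss} shows for every $b \in B(\cH)$ that
$E_P(b)$ converges in norm to the diagonal of $b$.

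In case (P2), let $\cB_r$ be the weak operator closure of $\cA_r$. Since
multiplication is separately continuous, $\cB_r\cB_s \subseteq \cB_{r+s}$. The
norm closure $\cB$ of $\bigcup_r \cB_r$ is thus a Banach algebra containing
$\cA$. Let $S$ be the closed unit ball of $B(\cH)$ and $\eps > 0$. By
Proposition~\ref{prop:equi} and \eqref{eq:avg}, there is an $r$ with
$w_P(\varphi) \in \cB_r + \eps S$ for all $P$. This set is weak operator closed
because $S$ is compact, so that it contains $w$. We conclude that $w \in \cB$,
and the Neumann series shows that $w^{-1} \in \cB$.

If $P$ is chosen for $r$ as in (P2), then $E_P(\cB_r)$ commutes with $\cD$ by
weak continuity of $E_P$. For $b \in \cB_r$ and $Q$ refining $P$, we thus have
$E_Q(b) = E_Q(E_P(b)) = E_P(b)$. As the maps $E_Q$ are contractions, $E_Q(b)$ is
a Cauchy net for every $b \in \cB$, and in particular for $b = w^{-1}$.
\end{proof}

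\begin{cor} \label{cor:lift}
Let $(\cA,\cD)$ be a paving pair, $T$ a first countable topological group and
$\alpha \colon T \to \Aut(\cA)$ a homomorphism with continuous orbit maps. Then
there exist an open identity neighborhood $V \subseteq T$ and a norm continuous
map $v \colon V \to \U(\cA)$ with $v_\1 = \1$ and
\[ \alpha_t(f) = v_t f v_t^* \quad \mbox{ for } \quad t \in V,\ f \in \cD. \]
\end{cor}

\begin{proof}
By Corollary~\ref{cor:hom}, the map $t \mapsto \alpha_t|_\cD$ is sequentially
norm continuous, hence norm continuous. On the open set
$V := \{ t \colon \|\alpha_t|_\cD - \iota\| < 1\}$, the elements
$w_t := w(\alpha_t|_\cD)$ depend continuously on $t$ by \eqref{eq:lin}. The
relation $\alpha_t(f)w_t = w_tf$ and its adjoint show that $w_t^*w_t$ commutes
with $\cD$. We may therefore take $v_t := w_t(w_t^*w_t)^{-1/2}$.
\end{proof}

\section{Diagonalization of flows}
\label{sec:3}

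For a flow, the path in Corollary~\ref{cor:lift} need not be differentiable,
and it need not satisfy a cocycle identity. We deal with this by encoding the
whole path in a single projection. This projection can then be replaced by a
nearby smooth one, as in Connes' argument for making a projection invariant
under a perturbed flow (\cite{Co81}).

\begin{prop} \label{prop:smooth}
Let $\alpha$ be a flow on a unital $C^*$-algebra $\cA$ and let
$\cD \subseteq \cA$ be a $C^*$-subalgebra containing $\1$. Suppose that, on some
open interval $I \ni 0$, there is a continuous map $v \colon I \to \U(\cA)$ with
$\alpha_t|_\cD = \Ad(v_t)|_\cD$. Then, for every $\eps > 0$, there exist
$u \in \U(\cA)$ with $\|u - \1\| < \eps$ and $a = a^* \in \cA$ such that
\[ u\cD u^* \subseteq \Dom(\delta) \quad \mbox{ and } \quad
\delta(b) = i[a,b] \quad \mbox{ for } \quad b \in u\cD u^*. \]
\end{prop}

\begin{proof}
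(a) Let $\cE$ be the Hilbert $\cA$-module obtained by completing $C_c(\R,\cA)$
with respect to $\la \xi,\eta\ra := \int_\R \xi(t)^*\eta(t)\,dt$. We put
\[ (U_s\xi)(t) := \alpha_s(\xi(t-s)) \quad \mbox{ and } \quad
(\pi(f)\xi)(t) := \alpha_t(f)\xi(t), \quad f \in \cD. \]
Then $\pi$ is a $*$-representation by adjointable operators, and $U$ is a
strongly continuous group of linear isometries which commutes with $\pi(\cD)$
and satisfies
\[ U_s(\xi b) = (U_s\xi)\alpha_s(b), \qquad
\la U_s\xi,U_s\eta\ra = \alpha_s(\la \xi,\eta\ra). \]
For the operators $\theta_{\xi,\eta}(\zeta) := \xi\la\eta,\zeta\ra$, this gives
$U_s\theta_{\xi,\eta}U_{-s} = \theta_{U_s\xi,U_s\eta}$. Hence conjugation by
$U_s$ defines a flow on their closed span $K(\cE)$, and this flow preserves the
$C^*$-subalgebra $\cC := K(\cE) \cap \pi(\cD)'$.

Choose $k \in C_c(I)$ with $\|k\|_2 = 1$ and put $\xi(t) := k(t)v_t$. Then
\[ \la \xi,\xi\ra = \1 \quad \mbox{ and } \quad \pi(f)\xi = \xi f
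\quad \mbox{ for } \quad f \in \cD. \]
Thus $p := \theta_{\xi,\xi}$ is a projection, and it lies in $\cC$ because
$\pi(f)p = \theta_{\xi f,\xi} = \theta_{\xi,\xi f^*} = p\pi(f)$.

(b) Averaging the orbit of $p$ against a smooth probability density supported
near $0$, and taking the Riesz projection for the part of the spectrum near
$1$, we find projections $q \in \cC$ with smooth orbit arbitrarily close to
$p$. By averaging we also find vectors $\zeta \in \cE$ with smooth orbit
arbitrarily close to $\xi$. For $x$ near $\xi$, put
$N(x) := x\la x,x\ra^{-1/2}$, and define
\[ \xi_1 := N(q\xi), \qquad \eta := N(q\zeta), \qquad u := \la \eta,\xi_1\ra. \]
For $(q,\zeta) \to (p,\xi)$, the vectors $\xi_1$ and $\eta$ tend to $\xi$, and
$u$ tends to $\1$. We may therefore assume that $\|u - \1\| < \eps$ and that the
projections $\theta_{\xi_1,\xi_1}$ and $\theta_{\eta,\eta}$ have distance less
than $1$ from $q$. As they are subprojections of $q$, both equal $q$. It follows
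that $u^*u = \la \xi_1,q\xi_1\ra = \1$, that $uu^* = \la \eta,q\eta\ra = \1$,
and that $\eta = q\eta = \xi_1u^*$.

The vector $x := q\xi$ satisfies $\pi(f)x = xf$, so that
\[ f\la x,x\ra = \la \pi(f^*)x,x\ra = \la x,\pi(f)x\ra = \la x,x\ra f. \]
Hence $\pi(f)\xi_1 = \xi_1f$, and we arrive at
\begin{equation} \label{eq:eta}
\pi(f)\eta = \eta\, ufu^* \quad \mbox{ for } \quad f \in \cD.
\end{equation}

(c) The orbit $s \mapsto U_s\eta$ is differentiable, because the orbit of
$q\zeta$ is differentiable and the inverse square root is given by holomorphic
functional calculus. Let $\eta'$ be its derivative at $0$. For $b = ufu^*$,
equation \eqref{eq:eta} gives $b = \la \eta,\pi(f)\eta\ra$, and thus
$\alpha_s(b) = \la U_s\eta,\pi(f)U_s\eta\ra$. Therefore $b \in \Dom(\delta)$ and
\[ \delta(b) = \la \eta',\pi(f)\eta\ra + \la \pi(f^*)\eta,\eta'\ra
= \la \eta',\eta\ra b + b\la \eta,\eta'\ra. \]
For $b = \1$ we obtain $\la \eta,\eta'\ra = -\la \eta',\eta\ra$. Hence
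$a := -i\la \eta',\eta\ra$ is self-adjoint and $\delta(b) = i[a,b]$.
\end{proof}

\begin{thm} \label{thm:diag} {\rm(Diagonalization Theorem)}
Let $(\cA,\cD)$ be a paving pair and $\alpha$ a flow on $\cA$. Then the
following assertions hold:
\begin{description}
\item[\rm(i)] For every $\eps > 0$, there exist a flow $\beta$ fixing $\cD$
pointwise, $a = a^* \in \cA$, and $u \in \U(\cA)$ with $\|u - \1\| < \eps$, such
that
\[ \alpha_t = \Ad(u) \circ \beta^{[a]}_t \circ \Ad(u^*)
\quad \mbox{ for } \quad t \in \R. \]
In particular, $\alpha$ is a cocycle perturbation of $\beta$.
\item[\rm(ii)] One can take $u = \1$ if and only if $\Dom(\delta)$ contains all
projections of $\cD$.
\item[\rm(iii)] If $\cD$ is maximal abelian, then two flows $\beta$ and $\beta'$
fixing $\cD$ pointwise are cocycle perturbations of each other if and only if
$\beta'_t = \Ad(e^{itf}) \circ \beta_t$ for some $f = f^* \in \cD$.
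\end{description}
\end{thm}

\begin{proof}
(i) By Corollary~\ref{cor:lift}, Proposition~\ref{prop:smooth} applies and
provides a unitary $u$ and a self-adjoint element $a_0$. With $a := u^*a_0u$,
the generator of the flow $\alpha'_t := \Ad(u^*) \circ \alpha_t \circ \Ad(u)$
coincides on $\cD$ with $i[a,\cdot]$. Hence $\beta := (\alpha')^{[-a]}$ fixes
$\cD$ pointwise, and $\alpha' = \beta^{[a]}$.

(ii) If $u = \1$, then $\cD \subseteq \Dom(\delta)$. Suppose, conversely, that
$\Dom(\delta)$ contains all projections of $\cD$, and put
$w_t := w(\alpha_t|_\cD)$ for small $t$. By \eqref{eq:lin},
\[ \|t^{-1}(w_t - \1) - s^{-1}(w_s - \1)\| \leq \|t^{-1}\Delta_t - s^{-1}\Delta_s\|, \]
so that $t^{-1}(w_t - \1)$ converges to some $b \in \cA$ by
Corollary~\ref{cor:diff}. Differentiating $\alpha_t(f)w_t = w_tf$ at $t = 0$, we
obtain $\delta(f) = [b,f]$ for $f \in \cD$. Since $\delta$ preserves adjoints,
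we also have $\delta(f) = [-b^*,f]$. Thus $\delta = i[a,\cdot]$ on $\cD$ for
$a := (b - b^*)/2i$, and we take $\beta := \alpha^{[-a]}$.

(iii) A $\beta$-cocycle $c$ with $\beta'_t = \Ad(c_t) \circ \beta_t$ commutes
with $\cD$, hence takes its values in $\cD$. It is therefore a norm continuous
one-parameter group in $\U(\cD)$. The converse is clear.
\end{proof}

\section{Flows on uniform Roe algebras}
\label{sec:4}

In this section we identify the flows fixing the diagonal and translate
Theorem~\ref{thm:diag} into a description of the implementing operators.

\begin{lem} \label{lem:fix}
Let $\ell^\infty(X) \subseteq \cA \subseteq B(\ell^2(X))$ be a $C^*$-algebra.
Every automorphism of $\cA$ fixing $\ell^\infty(X)$ pointwise has the form
$\Ad(z)$ with $z \in \U(\ell^\infty(X))$. Every flow fixing $\ell^\infty(X)$
pointwise has the form $\gamma^d_t = \Ad(e^{itd})$ for a function
$d \colon X \to \R$.
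\end{lem}

\begin{proof}
Let $m_{xy}$ be the matrix units and write $x \sim y$ if $m_{xy} \in \cA$. This
is an equivalence relation, and $\chi_x\cA\chi_y = \{0\}$ for $x \not\sim y$. An
automorphism $\beta$ fixing $\ell^\infty(X)$ pointwise satisfies
$\beta(m_{xy}) = z(x,y)m_{xy}$ for $x \sim y$, where $|z(x,y)| = 1$ and
$z(x,y)z(y,y') = z(x,y')$. We choose a base point $o$ in each class and put
$z(x) := z(x,o)$ for $x \sim o$. Then
\[ \chi_x\beta(b)\chi_y = \beta(\chi_x b\chi_y) = z(x)\overline{z(y)}\,\chi_x b\chi_y
\quad \mbox{ for } \quad b \in \cA,\ x,y \in X, \]
so that $\beta = \Ad(z)$. For a flow, each function $t \mapsto z_t(x)$ is a
continuous character of $\R$.
\end{proof}

\begin{prop} \label{prop:inter}
Let $X$ be countable and let
$\ell^\infty(X) \subseteq \cA \subseteq B(\ell^2(X))$ be a $C^*$-algebra. The
flows on $\cA$ are precisely the groups $\Ad(e^{ith})$ with $h = u(d+a)u^*$,
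where $u \in \U(\cA)$, $a = a^* \in \cA$, and $d \colon X \to \R$ is a function
for which $\gamma^d$ is a flow on $\cA$. For each such $h$, all the unitaries
$e^{ith}$ belong to $\cA$.
\end{prop}

\begin{proof}
If $\gamma^d$ is a flow on $\cA$, then the Dyson series for
$e^{it(d+a)}e^{-itd}$ converges in $\cA$, and
$(\gamma^d)^{[a]}_t = \Ad(e^{it(d+a)})$ (\cite[Sect.~5.4.1]{BR97}). Since
$e^{itd} \in \cA$, all assertions follow from Theorem~\ref{thm:diag}(i) and
Lemma~\ref{lem:fix}.
\end{proof}

For u.l.f.\ spaces and $\cK = \C$, the next lemma is \cite[Prop.~2.1]{BE23}.

\begin{lem} \label{lem:coarse}
Let $X$ be a locally finite metric space and $d \colon X \to \R$. If $d$ is
coarse, then $t \mapsto \gamma^d_t(b)$ is norm continuous for every operator $b$
of finite propagation on $\ell^2(X,\cK)$. Conversely, if $\gamma^d$ is a flow on
$C^*_u(X)$, then $d$ is coarse.
\end{lem}

\begin{proof}
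Suppose that $b$ has propagation at most $r$ and that $|d(x) - d(y)| \leq C$ for
$\rho(x,y) \leq r$. For finitely supported unit vectors $\xi$ and $\eta$, the
function $t \mapsto \la \gamma^d_t(b)\xi,\eta\ra$ is a trigonometric polynomial
with frequencies in $[-C,C]$, bounded by $\|b\|$. By Bernstein's inequality, its
derivative is bounded by $C\|b\|$. Hence
$\|\gamma^d_t(b) - b\| \leq C|t|\,\|b\|$.

If $d$ is not coarse, there are pairs $(x_n,y_n)$ with bounded distances and
$\lambda_n := |d(x_n) - d(y_n)| \to \infty$. As balls are finite, we may pass to
a subsequence for which the sets $\{x_n,y_n\}$ are disjoint and $\lambda_n > 0$.
Then $b := \sum_n m_{x_ny_n}$ belongs to $C^*_u(X)$, and
$\|\gamma^d_t(b) - b\| = 2$ for $t = \pi/\lambda_n$.
\end{proof}

A {\it partial translation} is a partial isometry of $\ell^2(X)$ induced by a
bijection between subsets of $X$ which moves points by a bounded distance.

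\begin{thm} \label{thm:class} {\rm(Classification Theorem)}
Let $X$ be a locally finite metric space. For a self-adjoint operator $h$ on
$\ell^2(X)$, the following are equivalent:
\begin{description}
\item[\rm(i)] The automorphisms $\Ad(e^{ith})$ preserve $C^*_u(X)$ and define a
flow on it.
\item[\rm(ii)] $h = u(d+a)u^*$ for a coarse function $d$, an element
$a = a^* \in C^*_u(X)$ and a unitary $u \in C^*_u(X)$.
\end{description}
In this case $e^{ith} \in C^*_u(X)$ for all $t$, and one can take $u = \1$ if and
only if all partial translations have differentiable orbits. Every flow on
$C^*_u(X)$ arises in this way, and $d \mapsto \gamma^d$ induces a bijection
\[ \frac{\{\mbox{coarse functions } X \to \R\}}{\{\mbox{bounded functions}\}}
\ \longrightarrow\
\frac{\{\mbox{flows on } C^*_u(X)\}}{\mbox{cocycle perturbation}}. \]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:inter} and Lemma~\ref{lem:coarse}, (ii) implies (i) and
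$e^{ith} \in C^*_u(X)$, and every flow is implemented by an operator as in (ii).
Since $C^*_u(X)$ contains the compact operators, it acts irreducibly. Two
self-adjoint operators implementing the same flow therefore differ by a real
constant. Absorbing this constant into $d$, we see that (i) implies (ii).

The projections in $\ell^\infty(X)$ are partial translations. If their orbits
are differentiable, Theorem~\ref{thm:diag}(ii) allows us to take $u = \1$.
Conversely, for a partial translation $b$ and a coarse function $d$, we have
$\gamma^d_t(b) = e^{itf}b$ with a bounded function $f$, and the generators of
$\gamma^d$ and $(\gamma^d)^{[a]}$ have the same domain.

The map in the last assertion is surjective by Theorem~\ref{thm:diag}(i). By
Theorem~\ref{thm:diag}(iii), $\gamma^{d'}$ is a cocycle perturbation of
$\gamma^d$ if and only if $\gamma^{d'} = \gamma^{d+f}$ for a bounded function
$f$, i.e., if and only if $d' - d$ is bounded.
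\end{proof}

Two flows are called {\it cocycle conjugate} if one of them is conjugate, by an
automorphism of the algebra, to a cocycle perturbation of the other.

\begin{cor} \label{cor:conj}
Let $X$ be u.l.f., and let $\alpha$ and $\alpha'$ be flows on $C^*_u(X)$ with
associated coarse functions $d$ and $d'$. Then $\alpha$ and $\alpha'$ are
cocycle conjugate if and only if $d' \circ \tau - d$ is bounded for some
bijective coarse equivalence $\tau \colon X \to X$.
\end{cor}

\begin{proof}
By Vignati's theorem (\cite[Thms.~B, C]{Vi26}), the automorphisms of $C^*_u(X)$
are the maps $\Ad(uV_\tau)$, where $u \in \U(C^*_u(X))$ and $V_\tau$ is the
permutation unitary of a bijective coarse equivalence $\tau$. Such an
automorphism conjugates $\gamma^d$ into a cocycle perturbation of
$\gamma^{d \circ \tau^{-1}}$. Now Theorem~\ref{thm:class} applies.
\end{proof}

\begin{rem}
(a) Cocycle perturbations have isomorphic fields of KMS states
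(\cite[Prop.~2.1]{Ki00}). For u.l.f.\ spaces, the study of KMS states of
arbitrary flows is thus reduced to the diagonal case considered in \cite{BE23}.

(b) The operator $h$ in Theorem~\ref{thm:class} is bounded below if and only if
$d$ is. Hence the flows which are implemented on $\ell^2(X)$ with positive energy
correspond to the classes of non-negative coarse functions.
\end{rem}

\begin{ex} \label{ex:u}
Let $X = \{1,2,\ldots\}$ and $d(n) = n$. Let $\xi$ be the unit vector
proportional to $(1/n)_{n \geq 1}$, so that $\xi \notin \Dom(d)$, and let $p$ be
the projection onto $\C\xi$. Then $u := \1 - 2p$ is a unitary in $C^*_u(X)$, and
$h := udu^*$ defines a flow. The first basis vector does not lie in $\Dom(h)$.
Hence $h$ is not the sum of a diagonal and a bounded operator, and the flow is
not coarse.
\end{ex}

\begin{ex} \label{ex:corona}
Let $X$ be a coarse disjoint union of the cycles $\Z/n\Z$, $n \in \N$. The
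corona $\cA = C^*_u(X)/K(\ell^2(X))$ is generated by
$\cD = \ell^\infty(X)/c_0(X)$ and the image $s$ of the shift $k \mapsto k+1$.
For $t \in \R$, let $z_t \in \ell^\infty(X)$ be given on $\Z/n\Z$ by
\[ z_t(k) := \exp\big(2\pi i k \lfloor tn/2\pi\rfloor/n\big). \]
The automorphism $\beta_t$ of $\cA$ induced by $\Ad(z_t)$ fixes $\cD$ pointwise
and satisfies $\beta_t(s) = e^{it}s$, so that $\beta$ is a flow.

This flow is not induced by any flow on $C^*_u(X)$. Indeed, $\cD$ is maximal
abelian in $\cA$, because $E_P(b)$ converges to an element of $\cD$ for each
$b \in \cA$ (Example~\ref{ex:pairs}(b)). If $\beta$ had a lift,
Theorems~\ref{thm:class} and \ref{thm:diag}(iii) would thus show that it is
induced by some $\gamma^d$. Then $d(k+1) - d(k)$ would tend to $1$ at infinity,
whereas its sum over each cycle vanishes.
\end{ex}

\subsection*{Applications to Lie group actions}

Since diagonal unitaries commute, Corollary~\ref{cor:lift} also restricts the
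actions of non-abelian groups.

\begin{cor}
Let $X$ be countable, $\ell^\infty(X) \subseteq \cA \subseteq B(\ell^2(X))$ a
$C^*$-algebra, and $T$ a connected finite-dimensional Lie group whose Lie algebra
satisfies $\ft = [\ft,\ft]$. Then every homomorphism
$\alpha \colon T \to \Aut(\cA)$ with continuous orbit maps is norm continuous,
and $T/\ker\alpha$ is compact. In particular, $\mathrm{SL}_2(\R)$ and the
connected Poincar\'e group of $\R^{1,3}$ can only act trivially.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:lift} and Lemma~\ref{lem:fix}, we have
$\alpha_t = \Ad(v_tz_t)$ for $t$ near $\1$, where $z_t \in \U(\ell^\infty(X))$
and $\|v_t - \1\| \to 0$ for $t \to \1$. As the $z_t$ commute,
\begin{equation} \label{eq:comm}
\|\alpha_{sts^{-1}t^{-1}} - \id\| \leq 4\|v_s - \1\| + 4\|v_t - \1\|.
\end{equation}
Let $n := \dim T$ and let $V$ be an identity neighborhood. The spaces
$(\Ad(s) - \id)\ft$, $s \in V$, span $\ft$ because their span contains
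$[\ft,\ft]$. We choose $s_j \in V$ and $y_j \in \ft$ such that the vectors
$\Ad(s_j)y_j - y_j$, $j = 1,\ldots,n$, form a basis. Then the map
\[ \R^n \to T, \quad (r_j) \mapsto
\prod_{j=1}^n s_j\exp(r_jy_j)s_j^{-1}\exp(-r_jy_j) \]
has invertible differential at $0$. Hence the products of $n$ commutators of
elements of $V$ form an identity neighborhood, and \eqref{eq:comm} shows that
$\alpha$ is norm continuous.

The Lie algebra of $T/\ker\alpha$ now embeds into the bounded operators on
$\cA$, so that it carries an $\Ad$-invariant norm. Being perfect, it is a
compact semisimple Lie algebra, and $T/\ker\alpha$ is compact by Weyl's Theorem.
\end{proof}

\section{Extending the classification to Roe algebras}
\label{sec:5}

Let $X$ be a locally finite metric space, $\cK$ a separable
infinite-dimensional Hilbert space and $\cH := \ell^2(X,\cK)$. An operator $b$
on $\cH$ is {\it locally compact} if $\chi_xb$ and $b\chi_x$ are compact for all
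$x \in X$. The {\it Roe algebra} $C^*(X)$ is the norm closure of the algebra of
locally compact operators of finite propagation. It is not unital and does not
contain $\ell^\infty(X)$, so that Theorem~\ref{thm:diag} does not apply to it.
Instead we diagonalize the flow on a corner, use this corner to fix the phases
of the implementing unitaries, and then spread continuity from the corner to the
whole algebra. Deducing the continuity of implementing unitaries from the orbits
of rank-one operators is a device from the theory of projective representations
(cf.\ \cite[Sects.~4, 5]{Ne14}).

\begin{thm} \label{thm:roe} {\rm(Classification Theorem for Roe algebras)}
Every flow on $C^*(X)$ is a cocycle perturbation of $\gamma^d$ for a coarse
function $d \colon X \to \R$. Two flows $\gamma^d$ and $\gamma^{d'}$ are cocycle
perturbations of each other if and only if $d - d'$ is bounded.
\end{thm}

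\begin{proof}
We write $\cA := C^*(X)$. By Lemma~\ref{lem:coarse}, $\gamma^d$ is a flow on
$\cA$ for each coarse $d$. Fix a unit vector $\kappa \in \cK$ and let
$p \in \cA$ be the projection onto $\ell^2(X,\C\kappa)$, so that
$p\cA p = C^*_u(X)$. Let $\alpha$ be a flow on $\cA$.

(a) As in the proof of Proposition~\ref{prop:smooth}, there is a projection in
$\Dom(\delta)$ close to $p$. After conjugating $\alpha$ by a unitary in the
unitization, we may therefore assume that $p \in \Dom(\delta)$. The self-adjoint
element $a := i[\delta(p),p]$ satisfies $\delta(p) + i[a,p] = 0$. Passing to
$\alpha^{[a]}$, we may assume that $\alpha$ fixes $p$. By
Theorem~\ref{thm:class}, a cocycle $c_t \in \U(p\cA p)$ perturbs
$\alpha|_{p\cA p}$ to $\gamma^d$ for some coarse $d$. Perturbing $\alpha$ by
$c_t + \1 - p$, we may finally assume that
\[ \alpha_t = \gamma^d_t \quad \mbox{ on } \quad p\cA p. \]

(b) The compact operators form the smallest non-zero closed ideal of $\cA$, so
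that $\alpha_t = \Ad(U_t)$ for unitaries $U_t$ on $\cH$, unique up to a phase.
They commute with $p$, and since $p\cA p$ is irreducible on $p\cH$, we can fix
the phases by $U_tp = e^{itd}p$. Then $U_{s+t} = U_sU_t$. The unitaries
$W_t := U_te^{-itd}$ satisfy
\begin{equation} \label{eq:coc}
W_tp = p, \qquad W_{s+t} = W_s\gamma^d_s(W_t), \qquad
\alpha_t = \Ad(W_t) \circ \gamma^d_t.
\end{equation}
We have to show that $W$ is a strictly continuous map into $M(\cA)$. The
automorphisms $\sigma_t := \Ad(W_t) = \alpha_t \circ \gamma^d_{-t}$ of $\cA$
converge pointwise to the identity for $t \to 0$. In particular,
\begin{equation} \label{eq:Ap}
W_tb = \sigma_t(b) \to b \quad \mbox{ for } \quad b \in \cA p.
\end{equation}
Applying this to rank-one operators, we see that $W_t \to \1$ strongly.

(c) Let $q = \sum_x q_x$, where the $q_x \leq \chi_x$ are projections of finite
rank. Then $q \in \cA$. We claim that $\|W_tq - q\| \to 0$. First we show that
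\[ \mu(t) := \sup_x \|(W_t - \1)q_x\| \to 0. \]
Otherwise there are $\eps > 0$, $t_n \to 0$ and unit vectors
$\xi_n \in q_{x_n}\cH$ with $\|(W_{t_n} - \1)\xi_n\| \geq \eps$. As
$W_t \to \1$ strongly and each $q_x$ has finite rank, we may assume that the
$x_n$ are distinct. For each $n$, consider the rank-one operator on the fiber
over $x_n$ which maps $\kappa$ to $\xi_n$ and vanishes on $\kappa^\bot$. The
direct sum of these operators belongs to $\cA p$ and contradicts \eqref{eq:Ap}.

Next we consider the $*$-homomorphisms
$\varphi_t \colon \ell^\infty(X) \to \cA$, $\varphi_t(f) := \sigma_t(fq)$. By
Corollary~\ref{cor:hom}, $\lambda(t) := \|\varphi_t - \varphi_0\| \to 0$. For
$g$ in the compact group $G := \{\pm 1\}^X$, we have
\[ \|gW_tgq - qW_t\| = \|W_tgq - gqW_t\| \leq \lambda(t). \]
The weak integral $E(b) := \int_G gbg\,dg$ with respect to normalized Haar
measure is the block diagonal part $\sum_x \chi_xb\chi_x$ of $b$. Integrating
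the preceding estimate and comparing with the case $g = \1$, we get
$\|W_tq - E(W_t)q\| \leq 2\lambda(t)$. Since $\|E(W_t)q - q\| \leq \mu(t)$, the
claim follows.

(d) We now show that $W_tq \in \cA$. Let $t$ be so small that $\mu(t) < 1$ and
put
\[ z := \int_G \varphi_t(g)g\,dg = W_tqE(W_t^*). \]
Let $\cB_r$ be the weak operator closed space of all operators of propagation at
most $r$, and let $S$ be the closed unit ball of $B(\cH)$. For $\eps > 0$,
Proposition~\ref{prop:equi}, applied to the filtration of $\cA$ by propagation,
provides an $r$ with $\varphi_t(g)g \in \cB_r + \eps S$ for all $g \in G$. This
set is convex and weak operator closed, so that it contains $z$. Thus $z$ is a
norm limit of operators of finite propagation. As balls are finite,
$\cB_rq \subseteq \cA$, and hence $zq \in \cA$. The element
$y := qE(W_t^*)q \in q\cA q$ satisfies $\|y - q\| \leq \mu(t) < 1$, so that it is
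invertible in $q\cA q$. Therefore $W_tq = zqy^{-1} \in \cA$. The relation
\[ W_{s+t}q = \alpha_s(W_tq)\,W_sq \]
extends this from small $t$ to all $t \in \R$.

(e) For $b \in \cA$ and $\eps > 0$, the compactness of the operators $\chi_xb$
allows us to choose $q$ with $\sum_x \|(\chi_x - q_x)b\| \leq \eps$, and then
$\|b - qb\| \leq \eps$. By (d) we thus have $W_tb \in \cA$ for all $t$, and by
(c) we have $W_tb \to b$ for $t \to 0$. As $bW_t = W_t\sigma_t^{-1}(b) \in \cA$,
each $W_t$ is a multiplier. The cocycle identity in \eqref{eq:coc} shows that
$t \mapsto W_tb$ is continuous on all of $\R$, and for unitaries this implies
strict continuity. Hence $\alpha$ is a cocycle perturbation of $\gamma^d$.

(f) Let $f := d' - d$. If $f$ is bounded, then $e^{itf}$ is a cocycle perturbing
$\gamma^d$ to $\gamma^{d'}$. Conversely, any cocycle $c$ with this property is of
the form $c_t = \omega_te^{itf}$ with scalars $\omega_t$, because $\cA$ acts
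irreducibly. From $\|c_tp - p\| \to 0$ we obtain
$\sup_{x,y}|e^{it(f(x) - f(y))} - 1| \to 0$ for $t \to 0$, so that $f$ is
bounded.
\end{proof}

\end{document}
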